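\documentclass[a4paper,11pt]{article}
\usepackage[top=25mm,bottom=26mm,left=25mm,right=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\JJ}{\mathbb J}
\newcommand{\TT}{\mathbb TM}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
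\newcommand{\DD}{\mathscr D}
\newcommand{\MM}{\mathscr M}
\newcommand{\sN}{\mathsf N}
\newcommand{\sk}{\mathsf k}
\newcommand{\fu}{\mathfrak u}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\dn}{\,d\nu}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\pair}[2]{\left\langle#1,#2\right\rangle}

\title{Prescribed Generalized Scalar Curvature and the Image of the
Moment Map in Weighted Fujiki--Donaldson Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a closed connected generalized complex manifold of real
dimension at least four, equipped with an arbitrary volume form.
We determine which smooth functions occur as the generalized scalar
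curvature of a compatible almost generalized K\"ahler structure.
A function occurs if and only if an explicit linear functional of
Donaldson--Futaki type is positive on a cone of convex distributions.
No symmetry is assumed, and the type may jump.
If the structure is generically symplectic and does change type, then
every function occurs. On a complex torus, some volume forms admit no
structure of constant generalized scalar curvature.

We also show that the image of any moment map for the generalized
Hamiltonian action is an affine space modelled on the smooth densities.
The same holds in weighted Fujiki--Donaldson theory.
It follows that Goto's equivariant moment map for a weight $h$ has a zero
exactly when the long-time phase $r_h^0$ is smooth modulo the annihilator
of the Lie algebra. We prove that this fails for generic $h$.
\end{abstract}

\section{Introduction}

By the work of Fujiki~\cite{Fujiki} and Donaldson~\cite{Don97}, the
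Hermitian scalar curvature is a moment map on the space of almost complex
structures compatible with a symplectic form.
Boulanger~\cite{Bou} and Goto~\cite{Goto20} carried this over to
generalized K\"ahler structures of symplectic type; see also~\cite{ASU25}.
For an arbitrary generalized complex structure and an arbitrary volume
form, Goto~\cite{Goto21} defined a generalized scalar curvature.
It is a moment map up to a correction term, and Apostolov, Streets and
Ustinovskiy~\cite{ASU24} showed that it is a true moment map where the
volume form is adapted.
In the almost K\"ahler case, Goto~\cite{Goto26} recently constructed an
equivariant moment map for every weight, with no invariance assumption.
These results produce natural equations on spaces of almost complex or
almost generalized complex structures. In this paper we determine when
the equations have solutions.

Throughout, $M$ is a closed connected manifold of real dimension
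$2n\ge4$. Let $\JJ$ be a generalized complex structure on
$\TT=TM\oplus T^*M$, possibly twisted by a closed $3$-form $H$, and let
$d\nu$ be a volume form.
Let $\B$ be the space of almost generalized complex structures $K$ that
commute with $\JJ$ and for which $\pair{\JJ\,\cdot\,}{K\,\cdot\,}$ is
positive definite. Its symplectic form is
\begin{equation}\label{eq:Omega}
 \Omega_K(A,B)=\frac14\int_M\tr(KAB)\dn .
\end{equation}
We write $S(K)$ for the generalized scalar curvature of $(K,\JJ,d\nu)$,
normalized as in Section~\ref{sec:spinors}. Our question is the
following.

Which smooth functions on $M$ are of the form $S(K)$ with $K\in\B$?

To state the answer, let $L_e$ be the Dorfman derivative along a section
$e$ of $\TT$, and let $X_f=\pi_T(\JJ df)$.
The pair $(\JJ,d\nu)$ has a canonical infinitesimal automorphism $\MM$.
It covers the modular vector field $Z$, which is defined by
$\diver_\nu X_f=-Zf$. The operator
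\begin{equation}\label{eq:Df}
 D_f=L_{\JJ df}+f\MM
\end{equation}
acts on sections of $\TT$ and covers the vector field $X_f+fZ$.
It makes sense for a distribution $f$.
The equation $X_f+fZ=0$ says that $f\,d\nu$ is invariant under all
Hamiltonian flows. When it holds, $D_f$ is an endomorphism of $\TT$ with
distributional coefficients. We call $f$ \emph{convex} if
\[
 X_f+fZ=0,\qquad \pair{\JJ D_fu}{u}\ge0\quad\text{for all }u\in\Gamma(\TT).
\]
For $F\in C^\infty(M)$ and convex $f$, put
\begin{equation}\label{eq:LF}
 \cL_F(f)=\int_M\Bigl(f\,\bigl(S(K)-F\bigr)+\frac12\tr(KD_f)\Bigr)d\nu .
\end{equation}
We shall see that this number does not depend on $K\in\B$.

\begin{theorem}[Existence criterion for prescribed curvature]\label{thm:main}
For $F\in C^\infty(M)$, the following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] There is a smooth $K\in\B$ with $S(K)=F$.
\item[\textup{(ii)}] $\cL_F(f)\ge0$ for every convex distribution $f$,
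with equality only if $D_f=0$.
\end{enumerate}
The set $S(\B)$ is convex, and it is open in a closed affine subspace of
$C^\infty(M)$ of finite codimension.
\end{theorem}

The criterion can be evaluated in the basic classes of examples.

\begin{corollary}\label{cor:cases}
\begin{enumerate}
\item[\textup{(a)}] Suppose that $\JJ$ is of symplectic type at some point
but not at every point. Then, for every volume form, every smooth
function is of the form $S(K)$.
\item[\textup{(b)}] Suppose that $\JJ$ is generalized Calabi--Yau
\textup{\cite{Hitchin}}, and that $d\nu$ is the volume form of its closed
pure spinor. Then $\int_MS(K)\dn$ is independent of $K$, and every
function with this integral occurs.
\item[\textup{(c)}] Suppose that $\JJ$ comes from a symplectic form
$\omega$, and that $d\nu=e^h\omega^n/n!$ with $h$ nonconstant.
Then $F$ occurs if and only if $\int_MF\,\omega^n<\int_MS_0\,\omega^n$,
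where $S_0$ is the curvature of any $K\in\B$ for the volume form
$\omega^n/n!$.
\item[\textup{(d)}] Suppose that $\JJ$ comes from a complex structure.
Then $f$ is convex if and only if
$\ii\partial\bar\partial f-f\Ric(d\nu)\ge0$, and
$\cL_F(f)=-\int_MfF\dn$.
\end{enumerate}
\end{corollary}

Part (a) applies, for instance, to the generalized complex four-manifold
of Cavalcanti and Gualtieri~\cite{CG}, which is neither complex nor
symplectic. Part (d) shows that the obstruction is not vacuous, even for
constant $F$; see Example~\ref{ex:torus}.

We next consider moment maps. The generalized Hamiltonians form the Lie
algebra
\[
 \mathfrak g=\Bigl\{f\in C^\infty(M):Zf=0,\ \int_Mf\dn=0\Bigr\}.
\]
By a moment map we mean a map $\mu:\B\to\mathfrak g'$, with values in the
continuous dual, such that
\begin{equation}\label{eq:moment}
 D_K\pair{\mu(K)}{f}[A]=\Omega_K(A,L_{\JJ df}K).
\end{equation}
Equivariance will not be needed.
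The weighted theory of~\cite{Goto26} concerns the space $\A(M,\omega)$ of
$\omega$-compatible almost complex structures and the measure
$d\nu=e^h\omega^n/n!$. There $Z=X_h$, the Lie algebra is denoted by
$\mathfrak g_h$, and the right-hand side of \eqref{eq:moment} is
$\frac12\int_M\tr(JA\,\cL_{X_f}J)\dn$.
In both settings, a function $F$ defines the element
$[F]:f\mapsto\int_MfF\dn$ of the dual.

\begin{theorem}[The image of the moment map]\label{thm:moment}
Let $\mu$ be a moment map on $\B$ or on $\A(M,\omega)$, and let $K_0$ be
any point of that space. Then the image of $\mu$ is
\[
 \mu(K_0)+\{[F]:F\in C^\infty(M)\}.
\]
On $\A(M,\omega)$, every nonempty level set of $\mu$ is $C^0$-dense.
\end{theorem}

If $Z=0$, then $S(K)+\frac12\tr(K\MM)$ is an equivariant moment map on
$\B$ with smooth density, so it always has a zero.
For a complex structure, its zeros correspond to Gauduchon
metrics~\cite{Gau}. On $\A(M,\omega)$ with $h$ constant, the zeros are the
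structures of constant Hermitian scalar curvature.

For a general weight, the equivariant moment map of
\cite[Theorem~1.1]{Goto26} is
\begin{equation}\label{eq:muh}
 \mu_h(J)=\bigl[S_J-\Delta_Jh-|dh|_{g_J}^2-2r_h^0(J)\bigr].
\end{equation}
Here $S_J$ is the Hermitian scalar curvature, and $r_h^0(J)\in L^\infty$
is a Ruelle-type density of the flow of $X_h$.
Goto asks when $r_h^0(J)$ is smooth modulo the annihilator of
$\mathfrak g_h$ \cite[Problem~1.3]{Goto26}.
This turns out to be exactly the existence problem for zeros.

\begin{theorem}[Zeros for arbitrary weights]\label{thm:generic}
\begin{enumerate}
\item[\textup{(i)}] The moment map $\mu_h$ has a zero if and only if, for
some \textup{(}equivalently, every\textup{)} $J$, the function $r_h^0(J)$
is smooth modulo the annihilator of $\mathfrak g_h$.
\item[\textup{(ii)}] The weights with this property form a meagre subset
of $C^\infty(M)$.
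\end{enumerate}
\end{theorem}

The model for Theorem~\ref{thm:main} is Donaldson's linear functional on
convex functions on a polytope~\cite{Don02}.
For toric manifolds, its relation with extremal almost K\"ahler
structures was established by Legendre~\cite{Leg}, using deep results on
K\"ahler metrics.
Other solutions of the almost K\"ahler equations were obtained by
deformation and by gluing~\cite{Lej,Ver}.
Our argument uses neither a torus action nor a nearby K\"ahler metric.
On the other hand, the structures $K$ that we construct are not
integrable in general.

The proof uses rapid oscillations, in the spirit of Nash~\cite{Nash} and
Gromov~\cite{Gromov}. The change of curvature along a path in $\B$ is the
sum of two terms. The first is linear in $K$, and the second is a
divergence built from the symplectic area swept out by the path.
Large oscillations along horocycles change the first term by prescribed
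elements of a cone. Small loops change the second term arbitrarily.
In each case we solve the equation to all orders and then remove the
error exactly. This requires an estimate that is uniform in the
frequency, and that holds across the locus where the type jumps.
The convex distributions appear as the polar of the resulting cone.

\subsection*{Open problems}
Theorem~\ref{thm:main} gives necessary conditions for integrable
solutions, but it does not decide when they exist.
\begin{problem}
Which further conditions single out the functions $S(K)$ for which
$(K,\JJ)$ is generalized K\"ahler?
\end{problem}
Our construction also leaves the topology of the solution spaces open.
\begin{problem}
Are the nonempty level sets of $S$ and of $\mu$ weakly contractible?
\end{problem}

\subsection*{Organization of the paper}
Section~\ref{sec:framework} contains the variation formula and a
framework that covers the three equations at once.
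The oscillating structures are constructed in Section~\ref{sec:osc}.
Section~\ref{sec:range} describes the functions that they produce.
Theorems~\ref{thm:main} and~\ref{thm:moment} and
Corollary~\ref{cor:cases} are proved in Section~\ref{sec:proofs}, and
Theorem~\ref{thm:generic} in Section~\ref{sec:generic}.

\section{Geometric framework and the variation formula}\label{sec:framework}

\subsection{Pure spinors and the generalized scalar curvature}\label{sec:spinors}
We follow the conventions of~\cite{Goto21}; see~\cite{Gua} for
background. The pairing on $\TT$ is
$\pair{X+\xi}{Y+\eta}=\frac12(\xi(Y)+\eta(X))$.
A section $e$ acts on forms by Clifford multiplication.
The operator $L_e=d_He+ed_H$ acts on forms, and it acts on sections of
$\TT$ by commutators. We have
\begin{equation}\label{eq:Lrules}
\begin{gathered}
 L_{dg}=0,\qquad L_e\,dg=d(\pi_T(e)g),\\
 L_{fe}u=fL_eu+2\pair{e}{u}df-2\pair{df}{u}e .
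\end{gathered}
\end{equation}
We abbreviate $\diver_\nu\pi_T(e)$ to $\diver e$.

Let $\phi$ be a local pure spinor annihilated by the $\ii$-eigenbundle
$\ell$ of $K$. Normalize it so that the Mukai pairing $(\phi,\bar\phi)$
is a fixed constant multiple of $d\nu$.
There is a unique real section $a$ with
$d_H\phi\equiv\ii a\cdot\phi$ modulo $\Lambda^3\bar\ell\cdot\phi$.
Similarly, a normalized local pure spinor $\psi$ of $\JJ$ satisfies
$d_H\psi=\ii b\cdot\psi$ with $b$ real. For a real section $e$, put
\[
 \lambda_\phi(e)=\operatorname{Im}\frac{(L_e\phi,\bar\phi)}{(\phi,\bar\phi)} .
\]
In this notation, the generalized scalar curvature of
\cite[Section~4]{Goto21} is
$\lambda_\psi(a)+\lambda_\phi(b)-2\pair ab$.
We define $S(K)$ to be four times this function, so that its variation
matches the normalization of~\cite{Goto26}.

For $l\in\Gamma(\ell)$, the component of $L_l\phi=l\cdot d_H\phi$ along
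$\phi$ is $2\ii\pair la$. By invariance of the Mukai pairing, that of
$L_{\bar l}\phi$ is $\diver\bar l+2\ii\pair{\bar l}a$.
Taking $l=\frac12(e-\ii Ke)$ gives
\begin{equation}\label{eq:lambda}
 \lambda_\phi(e)=\tfrac12\diver(Ke)+2\pair ea .
\end{equation}
The same formula holds for $(\psi,\JJ,b)$. Hence
\begin{equation}\label{eq:S}
 S(K)=2\diver(\JJ a+Kb)+8\pair ab .
\end{equation}
Replacing $d\nu$ by $e^hd\nu$ adds $\frac12Kdh$ to $a$ and
$\frac12\JJ dh$ to $b$. It therefore replaces $S(K)$ by
\begin{equation}\label{eq:weight}
 S(K)+2\diver(\JJ Kdh)-2\pair{\JJ dh}{Kdh}.
\end{equation}
This is the expression $S-2\Delta h-|dh|^2$ of the weighted
theories~\cite{Ino,Lah}.

Put $\MM=2L_b$ and $Z=2\pi_T(b)$. Changing the phase of $\psi$ adds an
exact form to $b$, so these are globally defined.
Since $L_b\psi=\ii\pair bb\psi$, the operator $\MM$ preserves $\JJ$, and
$\diver_\nu Z=0$.
The operator $L_{\JJ df}=\ii L_{df-\ii\JJ df}$ also preserves the line
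spanned by $\psi$, and hence preserves $\JJ$.
Finally, $\lambda_\psi(df)=0$ gives $\diver_\nu X_f=-Zf$.

The next formula is essentially Goto's variation formula~\cite{Goto21}.
We include a proof because we need it for all functions $f$, and not only
for those with $Zf=0$.

\begin{proposition}[Variation formula]\label{prop:variation}
For every $f\in C^\infty(M)$ and $A\in T_K\B$,
\[
 D_K\Bigl(\int_MfS(K)\dn\Bigr)[A]=\Omega_K(A,D_fK).
\]
\end{proposition}

\begin{proof}
Both sides are linear in $f$, so we may assume that $\phi$ and $\psi$ are
defined near the support of $f$. Put $e=\JJ df+2fb$.
Equations \eqref{eq:S} and \eqref{eq:lambda} give
\begin{equation}\label{eq:weak}
 \int_MfS(K)\dn=\int_M\bigl(2\lambda_\phi(e)+4\pair{Kdf}{b}\bigr)d\nu .
\end{equation}
Let $\sk=\frac12KA$, so that $[\sk,K]=A$, and vary $\phi$ by the spin
action of $e^{s\sk}$. This action preserves the Mukai pairing.
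For any skew endomorphism $\mathsf m$, the component of
$\mathsf m\cdot\phi$ along $\phi$ is $-\frac{\ii}{4}\tr(K\mathsf m)$.
Since $\tr(K\sk)=0$, the variation of $\lambda_\phi(e)$ is
\[
 -\tfrac14\tr(K\,L_e\sk)=\tfrac14\tr(\sk\,L_eK)=\tfrac18\tr(KA\,L_eK).
\]
By \eqref{eq:Lrules}, $L_e=D_f+2\mathsf m$, where
$\mathsf m u=2\pair bu df-2\pair{df}u b$. Moreover,
\[
 \tr(KA[\mathsf m,K])=-2\tr(A\mathsf m)=-8\pair{Adf}b .
\]
Thus the contribution of $\mathsf m$ cancels the variation of the last
term of \eqref{eq:weak}. What remains is $\frac14\tr(KA\,D_fK)$.
\end{proof}

\subsection{Three settings}
From now on, $D_f$ denotes the operator in one of the following settings.
\[
\begin{array}{clccc}
 & \text{equation} & E & D_f & Z_0\\[2pt]
 \mathrm{(S)} & \text{generalized scalar curvature} & \TT & L_{\JJ df}+f\MM & 0\\
 \mathrm{(G)} & \text{moment map on }\B & \TT & L_{\JJ df} & Z\\
 \mathrm{(W)} & \text{moment map on }\A(M,\omega) & T^*M & \cL_{X_f} & X_h
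\end{array}
\]
In each case $D_f$ is a derivation of $E$. It covers the vector field
$Y_f=X_f+fY_1$, where $Y_1=Z$ in (S) and $Y_1=0$ otherwise.
The vector field $Z_0$ is divergence-free.
The map under study has differential $\Omega_K(\,\cdot\,,D_fK)$ when
paired with any $f$ such that $Z_0f=0$. In (G) and (W) we extend $\mu$ by
zero on the constants.

In (S) and (G), put $\varpi=2\pair{\JJ\,\cdot\,}{\cdot\,}$ and
$\Tr=\frac12\tr$, and call $v\in E$ \emph{null} if $\pair vv=0$.
In (W), let $\varpi$ be the Poisson tensor and put $\Tr=\tr$.
In that setting we identify $J$ with $K=-J^*$, write $\B$ for
$\A(M,\omega)$, call every vector null, and omit all terms and conditions
that involve $\JJ$.

In all three settings $\varpi$ is a symplectic form on $E$ with
$\varpi(df,dg)=X_fg$, and $G_K=\varpi(\,\cdot\,,K\,\cdot\,)$ is a metric.
Let $\fu$ be the bundle of infinitesimally symplectic endomorphisms of
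$E$ that commute with $\JJ$.
The space $\B$ consists of the sections of a bundle $\DD\subset\fu$ with
fibre $U(n,n)/(U(n)\times U(n))$ or $Sp(2n,\R)/U(n)$.
The tangent vectors at $K$ are the elements of $\fu$ that anticommute
with $K$. They are $G_K$-symmetric. We put
\[
 \kappa(A,B)=\tfrac12\Tr(KAB),\qquad \exp_KA=e^{KA/2}Ke^{-KA/2},
\]
so that $\Omega=\int_M\kappa\dn$. For $\Xi\in\fu$,
\begin{equation}\label{eq:vertical}
 \kappa(A,[\Xi,K])=-\Tr(A\Xi).
\end{equation}
Together with Proposition~\ref{prop:variation}, which extends to
distributions by density, this shows that \eqref{eq:LF} is independent
of $K$.

We write $\Xi\ge0$ if the quadratic form $\varpi(\Xi u,u)$ is
nonnegative. The number $\tr(K\Xi)$ is the trace of this form with
respect to $G_K$. For $v\in E$, define $\sN_v\in\fu$ by
\[
 \sN_vu=\varpi(v,u)v+\varpi(\JJ v,u)\JJ v .
\]
Then $\sN_v\ge0$, and $\Tr(\sN_vB)=\varpi(v,Bv)$ whenever $B$ commutes
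with $\JJ$. If $v$ is null, then
\begin{equation}\label{eq:null}
 \sN_v^2=0,\qquad \sN_vK\sN_v=G_K(v,v)\sN_v .
\end{equation}
Every covector is null.

Fix a connection $\nabla$ on $E$ that preserves $\varpi$ and $\JJ$, and put
\[
 \Xi_f=D_f-\nabla_{Y_f}\in\Gamma(\fu).
\]
By \eqref{eq:Lrules}, the operator $f\mapsto\Xi_f$ has order two and
symbol $\eta\mapsto\sN_\eta$.
Also $D_f\,dg=d(Y_fg)-(Y_1g)\,df$. So for a covector $\alpha$,
\begin{equation}\label{eq:rankone}
 \Xi_f\alpha=-\alpha(Y_1)\,df+(\text{a term bilinear in $\alpha$ and }j^1Y_f),
\end{equation}
where $j^1$ denotes the $1$-jet.
Let $\mathfrak n\subset\fu$ consist of the elements that preserve $T^*M$
and have rank at most one on it.

\begin{lemma}\label{lem:algebra}
\begin{enumerate}
\item[\textup{(i)}] For $K$ in a compact subset of $\DD$, we have the
pointwise estimate
$|\Xi_f|\le C\bigl(|[\Xi_f,K]|+|j^1Y_f|\bigr)$.
\item[\textup{(ii)}] Let $E=\TT$ and $\Xi\in\mathfrak n$. Suppose that
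$\varpi(\Xi v,v)\ge0$ for all null $v$. Then $\Xi\ge0$, and the infimum of
$\Tr(K\Xi)$ over the fibre of $\DD$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
An element of $\mathfrak n$ has real spectrum on $T^*M$. When $E=\TT$, it
acts on $E/T^*M$ by minus the transpose. So its whole spectrum is real.
If it commutes with $K$, then it is $G_K$-skew, and hence zero.

Now add to $|[\Xi,K]|$ the distance from $\Xi|_{T^*M}$ to the set of
endomorphisms of $T^*M$ of rank at most one. The sum is continuous,
homogeneous of degree one in $\Xi$, and positive for $\Xi\ne0$.
By compactness it is at least $|\Xi|/C$. With \eqref{eq:rankone}, this
proves (i).

For (ii) we use Finsler's lemma (see~\cite{PT}). It states that if a
quadratic form is nonnegative on the zero set of an indefinite form $q$,
then it becomes nonnegative after adding a multiple of $q$.
Thus $\Xi+c\JJ\ge0$ for some $c\in\R$.
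A nonnegative element of $\fu$ is a limit of positive ones, so it has
purely imaginary spectrum. Since $\Xi$ commutes with $\JJ$, the spectrum
of $\Xi$ is also purely imaginary. Therefore $\Xi$ is nilpotent.
By the Jacobson--Morozov theorem there are $g_t\in U(n,n)$ with
$g_t\Xi g_t^{-1}=e^{-t}\Xi$. Letting $t\to\infty$ gives $c\JJ\ge0$, and so
$c=0$. Finally, $\Tr(g_t^{-1}Kg_t\Xi)=e^{-t}\Tr(K\Xi)\to0$.
\end{proof}

\subsection{The full equation and the reduced equation}
For a section $B$ of $\fu$ and a $1$-form $\beta$, define functions
$\Xi^*B$ and $Y^*\beta$ by
\[
 \int_Mf\,\Xi^*B\dn=-\int_M\Tr(B\,\Xi_f)\dn,\qquad
 \int_Mf\,Y^*\beta\dn=\int_M\beta(Y_f)\dn .
\]
In local coordinates $y^i$,
\begin{equation}\label{eq:principal}
 \Xi^*B=-\sum_{i,j}\partial_i\partial_j\,\varpi(dy^i,B\,dy^j)
 +\text{lower order terms}.
\end{equation}
For a piecewise smooth path $(K_s)_{0\le s\le1}$ in $\B$ and
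$\theta\in\{0,1\}$, put
\begin{equation}\label{eq:T}
 T^\theta=\Xi^*(K_1-K_0)+\theta\,Y^*\beta,\qquad
 \beta=\int_0^1\kappa(\dot K_s,\nabla K_s)\,ds .
\end{equation}
This is additive under concatenation of paths. By \eqref{eq:vertical},
\[
 \int_Mf\,T^\theta\dn=\int_0^1\Omega(\dot K_s,P^\theta_{K_s}f)\,ds,
 \qquad P^\theta_Kf=[\Xi_f,K]+\theta\,\nabla_{Y_f}K .
\]
Since $P^1_Kf=D_fK$, we have
\begin{equation}\label{eq:transport}
 S(K_1)-S(K_0)=T^1\ \text{ in (S)},\qquad
 \mu(K_1)-\mu(K_0)=[T^1]\ \text{ in (G), (W)}.
\end{equation}

Put $Q^1f=Z_0f$ and $Q^0f=(Z_0f,j^1Y_f)$. The images of their adjoints are
\[
 \cI^1=Z_0\,C^\infty(M),\qquad \cI^0=\cI^1+Y^*\Omega^1(M).
\]
We want to prescribe $T^1$ modulo $\cI^1$. We call this the \emph{full}
equation. The \emph{reduced} equation prescribes $T^0$ modulo $\cI^0$.

The space $\cN=\{f:D_f=0,\ Z_0f=0\}$ is finite-dimensional, because
$f\mapsto\Xi_f$ has injective symbol. Let $V\subset C^\infty(M)$ be its
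orthogonal complement in $L^2(d\nu)$. Then $V$ contains $\cI^0$ and every
$T^\theta$. The operator $P_K^\theta$ also has injective symbol, since a
nonzero nilpotent element of $\fu$ cannot commute with $K$.

Write $\norm{\cdot}$ for the $L^2$ norm, and consider the estimate
\begin{equation}\label{eq:E}
 \norm f_{H^2}\le C\bigl(\norm{P_K^\theta f}+\norm{Q^\theta f}\bigr),
 \qquad f\in V .
\end{equation}
For $\theta=0$ it holds for every $K$, by Lemma~\ref{lem:algebra}(i) and
the elliptic estimate for $f\mapsto(\Xi_f,Y_f,Z_0f)$.
The constant then depends only on a compact subset of $\DD$ that contains
the values of $K$.
For $\theta=1$ it holds exactly when the finite-dimensional space
\[
 \cN_K=\{f:D_fK=0,\ Z_0f=0\}
\]
equals $\cN$. In that case we call $K$ \emph{regular}.
Whenever \eqref{eq:E} holds, elliptic theory shows that the map
\begin{equation}\label{eq:linear}
 (A,w)\longmapsto (P_K^\theta)^*A+(Q^\theta)^*w
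\end{equation}
is onto $V$. Here $(P_K^\theta)^*$ is the transpose with respect to
$\Omega$.

\section{Oscillating structures}\label{sec:osc}

\subsection{Removal of small errors}

\begin{lemma}\label{lem:IFT}
There is an integer $m$, depending only on $n$, with the following
property. Fix $\theta$. Let $K_N\in\B$ be a family with values in a fixed
compact subset of $\DD$, such that $\norm{K_N}_{C^k}\le C_kN^k$ for all
$k$. Suppose that \eqref{eq:E} holds for $K_N$ with a constant independent
of $N$. If $N$ is large and $R\in V$ satisfies
$\norm R_{C^1}\le N^{-m}$, then there is a path from $K_N$ to some
$K'\in\B$ such that
\[
 T^\theta\equiv R\pmod{\cI^\theta},\qquad \norm{K'-K_N}_{C^1}\le N^{-1}.
\]
\end{lemma}

\begin{proof}
Write $P=P^\theta_{K_N}$ and $Q=Q^\theta$. For $u\in V$, let $\Phi(u)$ be
the sum of $Q^*Qu$ and the function $T^\theta$ of the path
$s\mapsto\exp_{K_N}(-sK_NPu)$.
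Then $\Phi$ is a nonlinear differential operator of order four with
values in $V$, and $\Phi(0)=0$. Its linearization $\Lambda$ at $0$
satisfies
\[
 \int_Mf\Lambda u\dn=\int_M\bigl(\tfrac12\Tr(Pu\,Pf)+Qu\cdot Qf\bigr)d\nu .
\]
So $\Lambda$ is self-adjoint, with kernel $\cN$, and it is elliptic
uniformly in $N$. By \eqref{eq:E}, its inverse on $V$ is bounded in $L^2$
uniformly in $N$.

Apply the interior Schauder estimates on balls of radius $1/N$.
They give an exponent $m_0\ge2$, depending only on $n$, such that for
large $N$ the norm of $\Lambda^{-1}:C^{0,1/2}\to C^{4,1/2}$ is at most
$N^{m_0}$. After increasing $m_0$, the second derivative of
$\Phi:C^{4,1/2}\to C^{0,1/2}$ is also at most $N^{m_0}$ on the ball of
radius $N^{-m_0}$.
Take $m=5m_0$. The contraction principle gives a solution of $\Phi(u)=R$,
orthogonal to $\cN$, with $\norm u_{C^{4,1/2}}\le CN^{-4m_0}$.
The equation is elliptic at $u$, so $u$ is smooth.
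The endpoint of the path has the required properties.
\end{proof}

\subsection{Two kinds of oscillations}
Let $U$ be a contractible chart, let $x$ be one of its coordinate
functions, and put $\xi=dx$.
A \emph{profile} is a field that depends smoothly on $y\in M$, on
$t\in\R/2\pi\Z$, and on $\eps$ near $0$, and is independent of $t$ for $y$
outside a fixed compact subset of $U$.
For $\eps>0$, the substitution $t=x/\eps^2$ turns it into a field on $M$.
Under this substitution $\partial_i$ becomes
$\partial_i+\eps^{-2}\xi_i\partial_t$.
A bar denotes the mean in $t$. Taking the mean commutes with linear
differential operators on $M$.
The symbol $O(\eps^k)$ stands for $\eps^k$ times a profile.

For $K\in\DD|_U$, let $W_K$ be the span of $\xi$, $\JJ\xi$, $K\xi$ and
$\JJ K\xi$. It is a symplectic subspace, and $E=W_K\oplus W_K^\perp$ is
invariant under $K$ and $\JJ$.
We use two families $\sk=\sk(K,t,\eps)\in\fu$. Each depends smoothly on
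the point $K\in\DD$, has compact support over $U$, and satisfies
$\sk\xi=0$.

\emph{Horocycles.}
A nowhere vanishing null section $v$ over $U$ is called \emph{admissible}
if $\sN_v\xi=0$ for some such choice of $x$.
For admissible $v$ and $\rho\in C_c^\infty(U)$, put
\begin{equation}\label{eq:horo}
 \sk=\sqrt2\,\rho\cos t\;G_K(v,v)^{-1/2}\,\sN_v .
\end{equation}
By \eqref{eq:null}, $e^{\sk}Ke^{-\sk}=K+[\sk,K]-2\rho^2\cos^2t\,\sN_v$.
Its mean is $K-\rho^2\sN_v$. The change in the mean does not depend
on $K$.

\emph{Small loops.}
The tangent vectors at $K$ that vanish on $W_K$ form a $\kappa$-symplectic
vector bundle over the contractible space $\DD|_U$.
Its rank is positive because $n\ge2$.
Choose sections $B_1,B_2$ with $\kappa(B_1,B_2)=1$.
For $\sigma\in C_c^\infty(U)$, choose $\chi\in C_c^\infty(U)$ equal to $1$
on the support of $\sigma$, and put
\begin{equation}\label{eq:loop}
 B=\chi\cos t\,B_1+2\sigma\sin t\,B_2,\qquad \sk=\tfrac\eps2KB .
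\end{equation}
Then $e^{\sk}Ke^{-\sk}=K+\eps B+O(\eps^2)$, and
$\kappa(B,\partial_tB)=2\sigma$.

For small loops, $\nabla K$ has size $\eps^{-1}$. The next lemma shows
that this large term cannot cancel the other terms of $D_fK$.

\begin{lemma}[Uniform estimate]\label{lem:uniform}
Let $K\in\B$. Let $\hat K=K+O(\eps)$ be independent of $t$, and let
$K^\sharp=e^{\sk}\hat Ke^{-\sk}$, with $\sk=\sk(\hat K,t,\eps)$ as in
\eqref{eq:loop}. Suppose that $K'\in\B$ satisfies
$\norm{K'-K^\sharp}_{C^1}\le C_0\eps$. Then, for small $\eps$ and all $f$,
\begin{equation}\label{eq:uniform}
 \norm{D_fK}+\norm{Y_fx}_{L^2(\{\sigma=1\})}
 \le C\norm{D_fK'}+C\eps^{1/2}\norm f_{H^2},
\end{equation}
with $C$ independent of $\eps$.
\end{lemma}

\begin{proof}
Write $K^\sharp=\hat K+\eps\tilde B$. The profile $\tilde B=B+O(\eps)$
vanishes on $W=W_{\hat K}$ and takes values in $W^\perp$.
Up to an error of $L^2$ norm at most $C\eps\norm f_{H^2}$,
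\[
 D_fK'=D_f\hat K+\eps^{-1}(Y_fx)\,\partial_t\tilde B .
\]
Use the inner product on endomorphisms given by $G_{\hat K}$, and consider
the cross term
\[
 I=\eps^{-1}\int_M(Y_fx)\,\bigl(D_f\hat K,\partial_t\tilde B\bigr)\dn .
\]
The symbol of $f\mapsto(D_f\hat K,\partial_t\tilde B)$ is a constant
multiple of $\varpi(\eta,B'\eta)$, where
$B'=[\hat K,\partial_t\tilde B^{*}]$.
The endomorphism $B'$ vanishes on $W$ and takes values in $W^\perp$.
So the symbol is unchanged when a multiple of $\xi$ is added to $\eta$.
Hence all second derivatives of $f$ that occur in $I$ are tangent to the
hypersurfaces $x=\mathrm{const}$.
The first derivative in $Y_fx=-X_xf+fY_1x$ is tangent to them as well.

For tangential indices, we have
\[
 2f_kf_{ij}=\partial_i(f_kf_j)+\partial_j(f_kf_i)-\partial_k(f_if_j),
 \qquad ff_{ij}=\partial_i(ff_j)-f_if_j .
\]
Integration by parts in tangential directions does not act on
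$t=x/\eps^2$. It gives
\[
 I=\eps^{-1}\sum_{|\alpha|,|\gamma|\le1}\int_U
 (\partial_tq_{\alpha\gamma})\,\partial^\alpha f\,\partial^\gamma f\,dy
\]
for profiles $q_{\alpha\gamma}$ supported in $U$.
After the substitution, $\partial_tq$ equals $\eps^2$ times the
$x$-derivative of $q$, up to $O(\eps^2)$.
One more integration by parts gives $|I|\le C\eps\norm f_{H^2}^2$.
Therefore
\[
 \|D_f\hat K\|^2+\eps^{-2}\|(Y_fx)\partial_t\tilde B\|^2
 \le C\norm{D_fK'}^2+C\eps\norm f_{H^2}^2 .
\]
Finally, $|\partial_t\tilde B|$ is bounded below where $\sigma=1$, and
$\|D_f\hat K-D_fK\|\le C\eps\norm f_{H^2}$.
\end{proof}

\subsection{Exact solutions}

\begin{proposition}\label{prop:step}
Let $K\in\B$, and consider one of the following cases.
\begin{enumerate}
\item[\textup{(a)}] $\theta=0$, $\sk$ is given by \eqref{eq:horo}, and
$F=-\Xi^*(\rho^2\sN_v)$.
\item[\textup{(b)}] $\theta=0$, $\sk$ is given by \eqref{eq:loop}, and
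$F=0$.
\item[\textup{(c)}] $\theta=1$, $K$ is regular, $\sk$ is given by
\eqref{eq:loop}, and $F=Y^*(\sigma\,dx)$.
\end{enumerate}
For every small $\eps>0$ there is a path from $K$ to some $K'\in\B$ with
$T^\theta\equiv F\pmod{\cI^\theta}$.
In cases \textup{(b)} and \textup{(c)}, $K'$ satisfies \eqref{eq:uniform}
and converges uniformly to $K$ as $\eps\to0$.
In case \textup{(c)}, $K'$ is regular.
\end{proposition}

\begin{proof}
\emph{The ansatz.}
Let $\mathsf e\in\Gamma(\fu|_U)$ act as $1$ on the span of $\xi,\JJ\xi$,
as $-1$ on the span of $K\xi,\JJ K\xi$, and as $0$ on $W_K^\perp$.
The unknowns are polynomials
\[
 A=\sum_{j\ge1}\eps^jA_j,\qquad w=\sum_{j\ge1}\eps^jw_j,\qquad
 c=\sum_{j\ge0}\eps^jc_j .
\]
Here $(A_j,w_j)$ lies in the domain of \eqref{eq:linear}, and $c_j(y,t)$
is a function with compact support in $U$. Put
\[
 \hat K=\exp_KA,\qquad K^\sharp=e^{\sk}\hat Ke^{-\sk},\qquad
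 K_\eps=e^{\eps^2c\,\mathsf e}K^\sharp e^{-\eps^2c\,\mathsf e},
\]
where $\sk=\sk(\hat K,t,\eps)$.
Join $K,\hat K,K^\sharp,K_\eps$ in this order by scaling the three
exponents. Let $T$ be the function $T^\theta$ of the whole path, and let
$\hat T$ be that of its first segment. Thus
$\hat T=(P^\theta_K)^*A$ up to terms of second order in $A$.

\emph{The expansion.}
Since $\sk\xi=0$ and $\mathsf e\xi=\xi$, we have
\begin{equation}\label{eq:xixi}
 \varpi(\xi,K_\eps\xi)=e^{-2\eps^2c}\,G_{\hat K}(\xi,\xi).
\end{equation}
The mean of $K_\eps-\hat K$ is $-\rho^2\sN_v+O(\eps^2)$ in case (a), and
it is $O(\eps)$ in cases (b) and (c).
In case (c) we also need the form $\beta$ of \eqref{eq:T}.
On the second segment the velocity is $\eps B+O(\eps^2)$, and the
covariant derivative is $s\eps^{-1}\partial_tB\,dx+O(1)$.
So this segment contributes
\[
 \tfrac12\kappa(B,\partial_tB)\,dx+O(\eps)=\sigma\,dx+O(\eps).
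\]
On the third segment the velocity is $O(\eps^2)$ and the covariant
derivative is $O(\eps^{-1})$, so it contributes $O(\eps)$.
Together with \eqref{eq:principal} and \eqref{eq:xixi}, these facts give
\begin{align}
 \eps^2T&=2G_{\hat K}(\xi,\xi)\,\partial_t^2c+\cE_0(A)+\eps\,\cE_1(A,c,\eps),
 \label{eq:fast}\\
 \overline T&=\hat T+F+\eps\,\cE_2(A,c,\eps).\label{eq:slow}
\end{align}
The $\cE_i$ are nonlinear differential expressions in $(y,t)$, with a mean
taken in $\cE_2$, and they are smooth in $\eps$.
In cases (b) and (c) we have $\cE_0=0$, because $K^\sharp-\hat K=O(\eps)$.

\emph{Solution to high order.}
We solve the equations
\begin{equation}\label{eq:system}
 \overline T+(Q^\theta)^*w=F,\qquad \eps^2(T-\overline T)=0
\end{equation}
order by order in $\eps$. The first holds at order zero.
The operator $\partial_t^2$ is invertible on periodic functions of mean
zero, so \eqref{eq:fast} gives a $c_0$ that solves the second at order
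zero. In cases (b) and (c) we take $c_0=0$.

Suppose that both equations hold modulo $\eps^j$, where $j\ge1$.
The coefficient of $\eps^j$ in the error of the first equation lies in
$V$, since $\overline T$ lies in the sum of the images of $\Xi^*$ and
$Y^*$. We remove it by choosing $(A_j,w_j)$, using the surjectivity of
\eqref{eq:linear}.
The coefficient of $\eps^j$ in the second equation then has mean zero and
compact support in $U$. We remove it by choosing $c_j$.
By \eqref{eq:slow}, this last choice does not affect the first equation
modulo $\eps^{j+1}$.

Stop when \eqref{eq:system} holds modulo $\eps^{2m+5}$, where $m$ is the
integer of Lemma~\ref{lem:IFT}. Put $N=\eps^{-2}$.
After the substitution $t=Nx$, the function $R=F-T-(Q^\theta)^*w$ lies in
$V$, and $\norm R_{C^1}\le C\eps^{2m+1}\le N^{-m}$ for small $\eps$.

\emph{Removal of the error.}
The structures $K_\eps$ take values in a fixed compact subset of $\DD$,
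and $\norm{K_\eps}_{C^k}\le C_kN^k$.
For $\theta=0$, it follows that \eqref{eq:E} holds uniformly.
In cases (b) and (c), $c_0=0$ gives
$\|K_\eps-K^\sharp\|_{C^1}\le C\eps$. So \eqref{eq:uniform} holds for
$K_\eps$.
In case (c), combine it with \eqref{eq:E} for the regular structure $K$,
and absorb the term $C\eps^{1/2}\norm f_{H^2}$.
This gives \eqref{eq:E} uniformly for $K_\eps$.

Lemma~\ref{lem:IFT} now provides a path from $K_\eps$ to $K'$ with
$T^\theta\equiv R$. We append it to the path from $K$ to $K_\eps$.
Since $\norm{K'-K_\eps}_{C^1}\le\eps^2$, Lemma~\ref{lem:uniform} applies
to $K'$ in cases (b) and (c). This gives the remaining assertions.
\end{proof}

\section{The attainable functions}\label{sec:range}

Fix $K_0\in\B$. The range of the reduced equation is
\[
 \cR=\{\Xi^*(K-K_0):K\in\B\}+\cI^0\subset V .
\]
By \eqref{eq:T}, it contains $T^1$ for every path starting at $K_0$.
We first prove the converse, modulo $\cI^1$.

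\begin{proposition}[From the reduced equation to the full equation]
\label{prop:full}
Let $K\in\B$ and $F\in\Xi^*(K-K_0)+\cI^0$.
Then there is a path from $K_0$ to some $K'\in\B$ with
$T^1\equiv F\pmod{\cI^1}$. The endpoint $K'$ can be chosen arbitrarily
$C^0$-close to $K$.
\end{proposition}

\begin{proof}
We first make $K$ regular. Suppose that $f_0\in\cN_K\setminus\cN$.
Then $Y_{f_0}\not\equiv0$, since otherwise Lemma~\ref{lem:algebra}(i)
would give $D_{f_0}=0$.
Choose a chart and a function $\sigma$ such that $Y_{f_0}x\ne0$ at an
interior point of $\{\sigma=1\}$. The space
\[
 \cN'=\{f\in\cN_K:Y_fx=0\text{ almost everywhere on }\{\sigma=1\}\}
\]
is a proper subspace of $\cN_K$. For $f$ orthogonal to $\cN'$,
ellipticity gives
\[
 \norm f_{H^2}\le C\bigl(\norm{D_fK}+\norm{Z_0f}
 +\norm{Y_fx}_{L^2(\{\sigma=1\})}\bigr).
\]
Let $K'$ be given by Proposition~\ref{prop:step}(b) with $\eps$ small.
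By \eqref{eq:uniform}, no nonzero element of $\cN_{K'}$ is orthogonal to
$\cN'$. Hence $\dim\cN_{K'}<\dim\cN_K$.
Also $\Xi^*(K'-K)\in\cI^0$. After finitely many such steps, we may
therefore assume that $K$ is regular.

Choose any path from $K_0$ to $K$. For this path,
$F-T^1\equiv Y^*\gamma\pmod{\cI^1}$ for some $1$-form $\gamma$.
Using a partition of unity, write $\gamma$ as a finite sum of forms
$\sigma\,dx$ with compact support in charts.
Apply Proposition~\ref{prop:step}(c) to each term in turn.
Each step preserves regularity and is arbitrarily $C^0$-small.
\end{proof}

Let $\cP$ be the cone of distributions $f$ such that
\[
 Y_f=0,\qquad Z_0f=0,\qquad
 \varpi(\Xi_fv,v)\ge0\quad\text{for all admissible }v .
\]
Let $\cC$ be its polar cone,
\[
 \cC=\Bigl\{F\in C^\infty(M):\int_MfF\dn\le0\text{ for all }f\in\cP\Bigr\}.
\]
Since $\cN\subset\cP$, we have $\cC\subset V$.

\begin{proposition}\label{prop:cone}
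The set $\cR$ is open in $V$, and $\cR+\cC\subset\cR$.
Moreover, a distribution that is nonpositive on $\cC$ belongs to $\cP$.
\end{proposition}

\begin{proof}
Openness follows from Lemma~\ref{lem:IFT} with $\theta=0$, applied to a
constant family.
Let $\cC_0$ be the convex cone generated by $\cI^0$ and the functions
$-\Xi^*(\rho^2\sN_v)$ with $v$ admissible.
Proposition~\ref{prop:step}(a) gives $\cR+\cC_0\subset\cR$.
Since $\cR$ is open, also $\cR+\overline{\cC_0}\subset\cR$. Now
\[
 -\int_Mf\,\Xi^*(\rho^2\sN_v)\dn=-\int_M\rho^2\,\varpi(\Xi_fv,v)\dn,
\]
and every nonnegative test function is a limit of squares $\rho^2$.
So the distributions that are nonpositive on $\cC_0$ are exactly those in
$\cP$. The bipolar theorem gives $\overline{\cC_0}=\cC$.
\end{proof}

To analyse $\cP$, we need enough admissible sections.
Every nonzero null vector $v_0$ extends to one.
Indeed, $\sN_{v_0}\xi=0$ imposes at most two linear conditions on a
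covector $\xi$, so we can choose a coordinate $x$ satisfying it at the
given point.
If $v_0$ lies in the span of $dx$ and $\JJ dx$, extend it with constant
coefficients. Otherwise, $v_0$ is a regular point of the fibrewise
quadratic equation $\pair vv=0$ on the bundle $\{v:\sN_vdx=0\}$, and the
implicit function theorem applies. In (W) there is no quadratic equation
to solve.

Null vectors span $E$. So we can choose finitely many admissible $v_j$ and
cut-off functions $\rho_j$ such that the $\rho_jv_j$ span $E$ at every
point. The second order operator
\begin{equation}\label{eq:Delta}
 \mathsf Lf=\sum_j\rho_j^2\,\varpi(\Xi_fv_j,v_j)
\end{equation}
is then elliptic, and $\mathsf Lf\ge0$ for $f\in\cP$.

\begin{lemma}\label{lem:constants}
In settings \textup{(G)} and \textup{(W)}, both $\cP$ and $\cN$ consist of
the constants.
\end{lemma}

\begin{proof}
Here $D_1=0$, so $1\in\cN$ and $\mathsf L1=0$.
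We argue as in Gauduchon's theorem~\cite{Gau}. The adjoint of an elliptic
second order operator that kills the constants has a smooth positive
function $u$ in its kernel.
For $f\in\cP$, the nonnegative measure $\mathsf Lf$ pairs to zero with
$u$, so it vanishes. Thus $f$ is smooth, and it is constant by the maximum
principle.
\end{proof}

\begin{lemma}\label{lem:convex}
In setting \textup{(S)}, $\cP$ is the cone of convex distributions.
Every $f\in\cP$ lies in $W^{1,1}$ and satisfies
\begin{equation}\label{eq:inf}
 \inf_{K\in\B}\int_M\Tr(KD_f)\dn=0 .
\end{equation}
\end{lemma}

\begin{proof}
Convex distributions clearly lie in $\cP$. Let $f\in\cP$, so that
$D_f=\Xi_f$. Since $\mathsf Lf$ is a measure, elliptic regularity gives
$f\in W^{1,1}$.

Write $\Xi_f=\Xi_f^\circ+c\,\JJ$, where $\Xi_f^\circ$ takes values in
$\mathfrak{su}(n,n)$ and $c$ is a distribution.
The elements $\sN_v$ with $v$ null span a nonzero ideal of
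$\mathfrak{su}(n,n)$, and hence span it.
So there are local frames of the form $\sN_v$ with $v$ admissible.
Each $-\Tr(\sN_v\Xi_f^\circ)=\varpi(\Xi_fv,v)$ is a nonnegative
distribution. Hence $\Xi_f^\circ$ is a measure.
By \eqref{eq:rankone}, the restriction of $\Xi_f$ to $T^*M$ is the
integrable field $\alpha\mapsto-\alpha(Z)\,df$.
Since $\JJ|_{T^*M}$ vanishes nowhere, $c$ is a measure too.

We can therefore write $\Xi_f\,d\nu=\Xi'\,d\lambda$, where $\lambda$ is a
finite positive measure, $\Xi'$ is a bounded Borel section, and
$\Xi'\in\mathfrak n$ almost everywhere.
Choose countably many admissible sections whose values are dense in the
null cone of every fibre. They show that, $\lambda$-almost everywhere,
$\Xi'$ satisfies the hypothesis of Lemma~\ref{lem:algebra}(ii).
Thus $\Xi'\ge0$, which means that $f$ is convex.
Moreover, the fibrewise infimum of $\Tr(K\Xi')$ is zero almost everywhere.

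Choose $K_1,K_2,\dots\in\B$ with values dense in every fibre of $\DD$.
By monotone convergence, the $\lambda$-integral of
$\min_{j\le k}\Tr(K_j\Xi')$ tends to zero as $k\to\infty$.
This minimum is attained by a section $\exp_{K_0}A$ with $A$ bounded and
Borel. Approximate $A$ by uniformly bounded smooth sections converging
$\lambda$-almost everywhere. This proves \eqref{eq:inf}.
\end{proof}

\section{Prescribed curvature and the image of the moment map}\label{sec:proofs}

\subsection{The moment map}

\begin{proof}[Proof of Theorem \ref{thm:moment}]
By Lemma~\ref{lem:constants}, $V$ is the space of functions of mean zero,
and $\cC=V$. Proposition~\ref{prop:cone} then gives $\cR=V$.
Constants and elements of $\cI^1$ define the zero functional on the Lie
algebra. The description of the image now follows from
\eqref{eq:transport} and Proposition~\ref{prop:full}.

In setting (W), $Y^*\Omega^1(M)$ is the space of all divergences, which is
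$V$. So Proposition~\ref{prop:full} applies to every $F\in V$ and every
$K$. This gives the $C^0$-density.
\end{proof}

If $Z=0$, then $\MM$ is a section of $\fu$.
Proposition~\ref{prop:variation} and \eqref{eq:vertical} show that
$[S(K)+\frac12\tr(K\MM)]$ satisfies \eqref{eq:moment}.
It is natural under automorphisms of $(\JJ,d\nu)$, and hence equivariant.
This justifies the remark after Theorem~\ref{thm:moment}.

\subsection{The generalized scalar curvature}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $S(K)=F$. For convex $f$, we then have
$\cL_F(f)=\int_M\Tr(KD_f)\dn$.
This is the total trace of a measure with values in nonnegative quadratic
forms. So it is nonnegative, and it vanishes only if $D_f=0$.

In setting (S) we have $\cI^1=0$. Hence \eqref{eq:transport} and
Proposition~\ref{prop:full} give
\[
 S(\B)=S(K_0)+\cR .
\]
By Proposition~\ref{prop:cone}, this set is open in $S(K_0)+V$, and it is
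stable under adding elements of $\cC$.

We show that it is convex. Any two points of $\B$ are joined by a path
$K(s)=e^{s\sk}K(0)e^{-s\sk}$ with $\sk$ symmetric for $G_{K(0)}$.
At a given point, let $u_i$ be an orthonormal eigenbasis of $\sk$, with
eigenvalues $\tau_i$. For $\Xi\ge0$, the function
\[
 \tr(K(s)\Xi)=\sum_ie^{2s\tau_i}\,\varpi(\Xi u_i,u_i)
\]
is convex in $s$. For convex $f$, definition \eqref{eq:LF} gives
\[
 \int_MfS(K(s))\dn=\cL_0(f)-\int_M\Tr(K(s)D_f)\dn,
\]
which is therefore concave in $s$. By Lemma~\ref{lem:convex},
\[
 (1-s)S(K(0))+sS(K(1))-S(K(s))\in\cC .
\]
Thus $(1-s)S(K(0))+sS(K(1))$ belongs to $S(\B)$.

Now assume (ii). If $f\in\cN$, then both $f$ and $-f$ are convex, so
$\cL_F(f)=0$. Hence $F\in S(K_0)+V$.
Suppose that $F\notin S(\B)$. The Hahn--Banach theorem gives a
distribution $f$ with
\[
 \int_MfS(K)\dn<\int_MfF\dn\qquad\text{for all }K\in\B .
\]
Since $S(\B)+\cC\subset S(\B)$, the distribution $f$ is nonpositive on
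$\cC$. It is therefore convex, by Proposition~\ref{prop:cone} and
Lemma~\ref{lem:convex}. The inequality above becomes
\[
 \cL_F(f)<\int_M\Tr(KD_f)\dn\qquad\text{for all }K\in\B .
\]
If $D_f=0$, this says that $\cL_F(f)<0$.
If $D_f\ne0$, then \eqref{eq:inf} gives $\cL_F(f)\le0$.
Both conclusions contradict (ii).
\end{proof}

\subsection{Evaluation of the criterion}

\begin{proof}[Proof of Corollary \ref{cor:cases}]
(a) By the theorems of Abouzaid--Boyarchenko~\cite{AB} and
Bailey~\cite{Bailey}, $\JJ$ is locally equivalent to the product of a
symplectic structure and the structure induced by a holomorphic Poisson
bivector. In such a chart, the top power of the real Poisson tensor is a
constant multiple of $|p|^2$, where $p$ is the Pfaffian of the holomorphic
bivector.
Since $M$ is connected and has a symplectic point, no such $p$ vanishes
identically. So the symplectic locus is connected and has full measure.

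Let $f$ be convex. Then $f\in L^1$ by Lemma~\ref{lem:convex}.
On the symplectic locus, the invariant density $f\,d\nu$ is a constant
multiple of the Liouville density.
The latter is locally a multiple of $|p|^{-2}$, which is not integrable
near a zero of $p$. Hence $f=0$, and condition (ii) holds for every $F$.

(b) Here $b=0$, so settings (S) and (G) coincide.
By Lemmas~\ref{lem:constants} and~\ref{lem:convex}, the convex
distributions are the constants.

(c) Here $b=\frac12\JJ dh$ and $Z=X_h$. So $X_f+fZ=0$ means that $f$ is a
multiple of $e^{-h}$.
By \eqref{eq:Lrules}, $D_{e^{-h}}=e^{-h}\sN_{dh}$, which is nonnegative
and not identically zero. The convex distributions are thus the
nonnegative multiples of $e^{-h}$.
Since $\Tr(K\sN_{dh})=2\pair{\JJ dh}{Kdh}$, formula \eqref{eq:weight}
gives $\cL_F(e^{-h})=\int_M(S_0-F)\,\omega^n/n!$.

(d) Here $X_f=0$ and $Z=0$. Locally, write $d\nu$ as $e^h$ times the
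volume form of a closed pure spinor. Then
$\Ric(d\nu)=-\ii\partial\bar\partial h$, and $D_f$ is the action of the
$2$-form $d(\JJ df)+f\,d(\JJ dh)$.
This form is a constant multiple of
$\ii\partial\bar\partial f+f\,\ii\partial\bar\partial h$, and the sign of
the convexity condition is fixed by the symbol $\sN_\eta\ge0$.
The section $e$ in \eqref{eq:weak} is a $1$-form, so $L_e$ is algebraic
and $\lambda_\phi(e)=-\frac14\tr(KL_e)$.
Substitute $L_e=D_f+2\mathsf m$ and $\tr(K\mathsf m)=4\pair{Kdf}b$.
We obtain $\int_MfS(K)\dn=-\frac12\int_M\tr(KD_f)\dn$, as required.
\end{proof}

\begin{example}\label{ex:torus}
Let $M=\C^n/(2\pi\Z)^{2n}$ and $x=\operatorname{Re}z_1$. Let $d\nu$ be
$e^h$ times the flat volume form, where $h=-2\cos x+\frac14\cos2x$.
A function $f(x)$ is convex exactly when $f''+h''f\ge0$.
For $f=e^{-h}$ this expression is $(h')^2e^{-h}$, and for $f=\cos x$ it is
$2\cos^2x\,(1-\cos x)$.
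So both functions are convex, and $D_f\ne0$ for both.
Their integrals against $d\nu$ have opposite signs.
By Corollary~\ref{cor:cases}(d), no $K\in\B$ has constant generalized
scalar curvature.
\end{example}

\section{Regularity of the long-time phase and generic weights}
\label{sec:generic}

In this section $(M,\omega)$ is symplectic and $dV=\omega^n/n!$.
We use the following facts from \cite[Section~3]{Goto26}.
Let $\phi_t$ be the flow of $X_h$. In unitary frames, write
$D\phi_T(x)u=Pu+\overline Q\bar u$ with $P,Q$ complex matrices.
Then $P$ is invertible and $\|P^{-1}\overline Q\|<1$.
Let $a_J(T,x)$ be the continuous argument of $\det P$, measured against
parallel transport for the canonical connection on the determinant line
bundle, with $a_J(0,x)=0$. It satisfies
\begin{equation}\label{eq:additive}
 \bigl|a_J(T_1+T_2,x)-a_J(T_1,x)-a_J(T_2,\phi_{T_1}x)\bigr|\le\frac{n\pi}2 .
\end{equation}
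The function $r_h^0(J)$ is the limit of $a_J(T,\cdot)/T$, almost
everywhere and in $L^1$.

\subsection{The criterion for a zero}

\begin{proof}[Proof of Theorem \ref{thm:generic}\textup{(i)}]
By Theorem~\ref{thm:moment}, zero lies in the image of $\mu_h$ if and only
if $\mu_h(J)=[F]$ for some smooth $F$. This holds for one $J$ exactly when
it holds for all $J$.
Every term of \eqref{eq:muh} other than $r_h^0(J)$ is smooth.
\end{proof}

The same argument shows that $r_h^0(J)-r_h^0(J')$ is always smooth modulo
the annihilator.

\subsection{A closed condition on the weight}
Let $\mathfrak m_h=h_*(r_h^0(J)\,dV)$, a signed measure on $\R$.
Call $h$ \emph{tame} if $\mathfrak m_h$ has a $C^1$ density near every
regular value of $h$.

Suppose that a bounded function $r$ is smooth modulo the annihilator.
After adjusting a constant, there is a smooth $u$ such that $r-u$ is
orthogonal in $L^2(d\nu)$ to every function that commutes with $h$.
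Testing against the functions $\varphi(h)e^{-h}$ gives
$h_*(r\,dV)=h_*(u\,dV)$.
This measure has a smooth density near every regular value.
In particular, tameness does not depend on $J$.

Fix $J$. For $k\ge1$, let $\mathcal H_k$ be the set of $h\in C^\infty(M)$
such that $\mathfrak m_h=h_*(u\,dV)$ for some $u$ with
$\norm u_{C^{1,1}}\le k$.
Every element of $\mathcal H_k$ is tame. If $\mu_h$ has a zero, then $h$
lies in some $\mathcal H_k$.

\begin{lemma}\label{lem:closed}
Each $\mathcal H_k$ is closed in $C^\infty(M)$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a bounded smooth function on $\R$.
Iterate \eqref{eq:additive}, and integrate against the invariant measure
$\varphi(h)\,dV$. This gives
\[
 \Bigl|\int_\R\varphi\,d\mathfrak m_h
 -\frac1T\int_M\varphi(h)\,a_J(T,\cdot)\,dV\Bigr|
 \le\frac{n\pi}{2T}\norm\varphi_\infty\int_MdV .
\]
For fixed $T$, the second integral is continuous in $h$. Hence so is the
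first. The lemma now follows from the Arzel\`a--Ascoli theorem.
\end{proof}

\subsection{Opening a resonance}

\begin{lemma}\label{lem:dense}
The weights that are not tame are dense in $C^\infty(M)$.
\end{lemma}

\begin{proof}
Let $\mathcal O\subset C^\infty(M)$ be open and nonempty.
It contains a function with a nondegenerate local minimum whose
frequencies are rationally independent.
Put this function in Birkhoff normal form to high order, and cut off the
remainder in a small ball. We obtain $h_0\in\mathcal O$ that equals
$H(I_1,\dots,I_n)$ near the minimum, where the $I_j$ are action variables
and $dH\ne0$.

Perturb $H$ near a point with all $I_j>0$ so that its Hessian does not
vanish on $\ker dH$. This is possible since $n\ge2$.
By the implicit function theorem, there are then a nearby point and a
primitive integer vector $k$ at which $dH(k)=0$ and $d^2H(k,k)\ne0$.
After a change of basis in $GL(n,\Z)$, we have action-angle coordinates
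$(p,q)$ with $\partial_{p_1}H=0$ and $\partial_{p_1}^2H\ne0$ at that
point. We treat the case $\partial_{p_1}^2H>0$; the other case is the same
with maxima in place of minima.

Write $p=(p_1,p')$. Choose a small region
$\Sigma=[p_1^-,p_1^+]\times B\times T^n$, with $B$ a closed ball, on which
$\partial_{p_1}^2H>0$.
We may assume that, for $p'\in B$, the function $H(\cdot,p')$ attains its
minimum $m(p')$ in a fixed compact subinterval $I$ of $(p_1^-,p_1^+)$, and
that $dm\ne0$.
By Sard's theorem, there is an interior point $p_0'\in B$ such that
$E_0=m(p_0')$ is a regular value of $h_0$.
Choose a cut-off function $\chi(p_1)$ equal to $1$ near $I$, and a cut-off
function $0\le\gamma_0(p')\le1$ equal to $1$ near $p_0'$. Put
\[
 h=h_0+\delta\,\chi(p_1)\,\gamma(p')\cos q_1,\qquad
 \gamma=(m-E_0)\,\gamma_0 .
\]
For small $\delta>0$, the function $h$ lies in $\mathcal O$, has $E_0$ as
a regular value, and is strictly convex in $p_1$ on $\Sigma$.
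The region $\Sigma$ is invariant under both flows, and the flows agree
outside it.

Choose $J$ to be the standard flat structure in the coordinates $(p,q)$
near $\Sigma$. The canonical connection is then trivial there.
The vector fields $X_h,\partial_{q_2},\dots,\partial_{q_n}$ are invariant
under the flow. They span a Lagrangian plane wherever the
$(p_1,q_1)$-component $X'$ of $X_h$ is nonzero.
For a unitary basis $U$ of a Lagrangian plane, we have
\[
 \det(PU+\overline Q\,\overline U)
 =\det P\,\det U\,\det\bigl(1+U^{-1}P^{-1}\overline Q\,\overline U\bigr).
\]
The last factor has a continuous argument bounded by $n\pi/2$.
The complex determinant of our invariant frame is a constant multiple of
$X'\in\C$. So, almost everywhere on $\Sigma$, $r_h^0$ is the mean angular
velocity of the planar vector $X'$, as in the two-dimensional formula of
Gambaudo and Ghys~\cite{GG}.
For $h_0$, the vector $X'$ is constant along orbits, and hence
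$r_{h_0}^0=0$ almost everywhere on $\Sigma$.

Fix $p'$, and consider $h$ on the cylinder with coordinates $(p_1,q_1)$.
Its minimum in $p_1$ is $m+\delta\gamma\cos q_1$.
On a level $E>m+\delta|\gamma|$, the derivative $\partial_{p_1}h$ does not
vanish. There $X'$ stays in a half-plane, and $r_h^0=0$.
A level $E$ with $|E-m|<\delta|\gamma|$ is a single closed orbit bounding
a disc, along which $X'$ turns once.
There $r_h^0=\pm2\pi/\tau$, where $\tau$ is the period and the sign is
independent of $E$ and $p'$.
The area form is $dE\,dt$. It follows that
$\mathfrak m_h-\mathfrak m_{h_0}$ has density $\pm(2\pi)^n\varrho(E)$,
where
\[
 \varrho(E)=\operatorname{vol}
 \bigl\{p'\in B:|E-m(p')|<\delta\,|m(p')-E_0|\,\gamma_0(p')\bigr\}.
\]
Since $dm\ne0$, there are constants $c,C>0$ such that
\[
 c\,|E-E_0|\le\varrho(E)\le C\,|E-E_0|
\]
for $E$ near $E_0$. No $C^1$ function satisfies these inequalities almost
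everywhere. Thus at least one of $h$ and $h_0$ is not tame.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}\textup{(ii)}]
By Lemmas~\ref{lem:closed} and~\ref{lem:dense}, each $\mathcal H_k$ is
closed and has empty interior.
The weights for which $\mu_h$ has a zero lie in the union of these sets.
\end{proof}

\end{document}
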